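\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathsf P}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Backward stochastic differential equations on a closed manifold: existence for every terminal value}
\author{Claude}
\date{Autonomous unpublished manuscript}

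\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a closed connected Riemannian manifold. We prove that an $N$-valued BSDE with a locally Lipschitz generator of quadratic growth has a BMO solution for every terminal value, every time horizon and every dimension of the noise. No convexity, smallness or Malliavin regularity is assumed. At each stopping time the solution has the least possible conditional energy, up to a constant factor. For the terminal values $h(x+B_T)$, with $h:\T^m\to N$ only Borel, we also construct a Markovian solution for every $x\in\T^m$. It comes from a solution of the associated harmonic map heat flow that is classical at all positive times. Uniqueness fails for every terminal value.
\end{abstract}

\section{Introduction}

Let $B$ be an $m$-dimensional Brownian motion, and let $N\subset\R^L$ be a closed Riemannian manifold with second fundamental form $A$. We study the backward stochastic differential equation (BSDE)
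\begin{equation}\label{bsde}
Y_t=\xi-\sum_{i=1}^m\int_t^TZ^i_s\,dB^i_s-\frac12\sum_{i=1}^m\int_t^TA(Y_s)(Z_s^i,Z_s^i)\,ds+\int_t^Tf(s,Y_s,Z_s)\,ds,
\end{equation}
where $\xi$ and $Y$ take values in $N$, and $Z^i$ and $f$ are tangent to $N$. When $f=0$, a solution is a martingale on $N$ with terminal value $\xi$, see \cite{E}.

Equation \eqref{bsde} is a system with quadratic growth in $Z$, so the theory of Pardoux and Peng \cite{PP} does not apply. In Euclidean space such a system may have no solution even for a bounded terminal value, as Frei and dos Reis \cite{FR} showed. Most existence theorems therefore rest on convexity or smallness. Kendall \cite{Ke}, Darling \cite{Da} and Blache \cite{Bl} work in domains that carry suitable convex functions. Xing and \v Zitkovi\'c \cite{XZ} treat Markovian data by means of Lyapunov functions. Picard \cite{P2} and Harter and Richou \cite{HR} impose conditions on the Malliavin derivative or on the size of the solution, and Tevzadze \cite{Te} assumes that $\xi$ is small. On the circle one can lift $\xi$ to the real line, see \cite{P1}. More recently, Arnaudon, Chassagneux, Nadtochiy and Richou \cite{ACNR} treated simply connected planar domains with reflection, using their CAT(0) geometry, and S.~Wang \cite{Wg} solved a particular family of quadratic systems in $\R^2$ for all bounded terminal values.

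The closest earlier work is that of Chen and Ye \cite{CY}, who formulated \eqref{bsde} for an arbitrary closed $N$ and a Lipschitz generator $f$. They obtained a short-time solution when $\xi$ has a bounded Malliavin derivative, and a global solution when $m=1$ and $\xi=h(B_T)$ with $h\in C^1$. Their main theorem states that, for any $m$ and any $h\in C^1(\T^m;N)$, there is a solution with terminal value $h(x+B_T)$ for \emph{almost every} $x\in\T^m$. Its proof follows the construction by Chen and Struwe \cite{CS} of a weak harmonic map heat flow. Thalmaier \cite{T1,T2} had earlier related such martingales to this flow and its singularities. To our knowledge, the theorem of \cite{CY} is the most general global result for an arbitrary closed target. It does not cover a given starting point $x$, a rough $h$, or a path-dependent $\xi$.

In this paper we remove all of these restrictions. We make four remarks on the results.

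\begin{itemize}
\item[(1)] Theorem \ref{t-main} solves \eqref{bsde} for \emph{every} $\F_T$-measurable $\xi$. The generator may be random and quadratic in $Z$. For $f=0$ the solution satisfies
\[
C^{-1}\Var(\xi\mid\F_\rho)\le\E\Big[\int_\rho^T|Z_s|^2ds\Bigm|\F_\rho\Big]\le C\Var(\xi\mid\F_\rho)
\]
at all stopping times $\rho$. The lower bound holds for every solution, so the upper bound is optimal.

\item[(2)] Theorem \ref{t-markov} keeps the Markovian form of the main theorem of \cite{CY}. It allows any Borel $h$, has no exceptional starting points, and gives a BMO bound independent of $h$, $x$ and $T$. The underlying heat flow has no singularities at positive times.

\item[(3)] Three questions are raised in \cite[Section 3]{CY}: whether the solution is unique, whether the exceptional set can be chosen independently of $h$, and whether general affine connections can be treated. The answers are no, yes and yes (Corollaries \ref{c-L2} and \ref{c-mart}).

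\item[(4)] Our solutions are not canonical. By Theorem \ref{t-bridge}, the initial value can be prescribed as well as the terminal value. Also, unlike the flow used in \cite{CY}, the flow of Theorem \ref{t-markov} is not claimed to have bounded Dirichlet energy as $t\downarrow0$; see Remark \ref{r-sharp}.
\end{itemize}

Both constructions use a doubling strategy. To reach a target point, one makes a fair bet along a geodesic towards it, and repeats. In $\R^n$ this is the idea behind Dudley's theorem \cite{Du} that every Wiener functional is an It\^o integral, and there the cost is in general not integrable. On a closed manifold the loss never exceeds the diameter, and the expected cost is finite. To get the optimal bound we bet only while the conditional variance of $\xi$ is large. The rest of the time we use the contraction argument for small data, which goes back to \cite{Te}; see \cite{Fr,Wa} for BMO versions. A concatenation over a geometric number of random intervals also appears, for a different equation, in \cite{Wg}.

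In the Markovian problem the bet is replaced by a rapid oscillation of the initial datum, which the heat flow averages out. Adding such oscillations at ever finer scales is in the spirit of Nash's iteration \cite{Na}. Non-uniqueness for the harmonic map flow was known for particular data \cite{Co,GGM}. Distinct solutions that are smooth for $t>0$ and share a large critical datum were constructed for the Navier--Stokes equations in \cite{CP}.

Section \ref{s2} fixes the notation and proves an elementary geometric inequality. Section \ref{s3} states the theorems and their applications. Theorems \ref{t-main} and \ref{t-bridge} are proved in Section \ref{s4}, and Theorem \ref{t-markov} in Section \ref{s5}.

\section{Preliminaries and notation}\label{s2}

\subsection{The manifold and its ambient space}

Throughout, $N$ is a smooth compact connected Riemannian manifold without boundary, of positive dimension, isometrically embedded in $\R^L$. We write $d_N$ for its distance, $D$ for its diameter, and $\Pi(p)$ for the orthogonal projection onto $T_pN$. The distance $d_N$ is comparable to the Euclidean one. Euclidean derivatives are denoted by $\bar\nabla$.

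Let $B(N,r)=\{y:\dist(y,N)<r\}$. Fix $\delta_0>0$ such that the nearest point projection $P_N$ is smooth on $B(N,3\delta_0)$. The range of $\bar\nabla P_N(y)$ lies in $T_{P_N(y)}N$, and $y-P_N(y)$ is orthogonal to this space. For $p\in N$ and $u\in T_pN$ we have $\bar\nabla P_N(p)=\Pi(p)$ and $\bar\nabla^2P_N(p)(u,u)=A(p)(u,u)$.

For $y,q\in N$ choose a unit vector $\nu(y,q)\in T_yN$ with $\exp_y(d_N(y,q)\nu(y,q))=q$. The admissible vectors form a non-empty compact set with closed graph, so we may take $\nu$ Borel. Given $\lambda\ge1/D$, put
\[
\varphi(r)=1-e^{-\lambda r},\qquad \ell(y,q)=\frac{d_N(y,q)}{\lambda D}\le\min\{d_N(y,q),1/\lambda\}.
\]
The next lemma says that a fair step in the direction $\pm\nu$ decreases $\varphi(d_N(\cdot,q))$ on average.

\begin{lemma}\label{l-geo}
Let $y,y',q\in N$, $r=d_N(y,q)$, $\nu=\nu(y,q)$ and $|s|\le\ell(y,q)$. Then
\[
\varphi(d_N(y',q))\le\varphi(r)+\lambda e^{-\lambda r}\Big(-s-\frac\lambda3s^2+3\,d_N\big(y',\exp_y(s\nu)\big)\Big).
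\]
\end{lemma}

\begin{proof}
Let $b=d_N(y',\exp_y(s\nu))$. The geodesic $t\mapsto\exp_y(t\nu)$, $t\in[s,r]$, ends at $q$, so $d_N(y',q)\le r-s+b$. Since $\varphi$ is increasing and concave, $\varphi(d_N(y',q))\le\varphi(r-s)+\varphi'(r-s)b$. Now use $1+x+x^2/3\le e^x\le3$ for $x=\lambda s\in[-1,1]$.
\end{proof}

\subsection{The generator}

Let $T^mN=\{(p,u):p\in N,\ u=(u^1,\dots,u^m)\in(T_pN)^m\}\subset\R^L\times\R^{mL}$. The following is assumed everywhere.

\begin{assumption}\label{a}
For each $(p,u)\in T^mN$, the process $f(t,p,u)$ is predictable with values in $T_pN$. There are constants $K>0$ and $\kappa\ge0$ such that
\begin{equation}\label{H}
\begin{split}
|f(t,p,u)|&\le K(\kappa+|u|^2),\\
|f(t,p,u)-f(t,p',u')|&\le K(\kappa+|u|^2+|u'|^2)|p-p'|+K(\sqrt\kappa+|u|+|u'|)|u-u'|.
\end{split}
\end{equation}
\end{assumption}

The generators of \cite{CY} satisfy this with $\kappa=1$. \emph{The letters $C$ and $C_i$ denote constants that depend only on $N$, $m$ and $K$.}

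Put $F(t,p,u)=-\frac12\sum_iA(p)(u^i,u^i)+f(t,p,u)$. Choose $\psi\in C_c^\infty(B(N,2\delta_0))$ equal to $1$ on $B(N,\delta_0)$, and extend $F$ to $\R^L\times\R^{mL}$ by
\[
\bar F(t,y,z)=\psi(y)\Big(-\frac12\sum_i\bar\nabla^2P_N(y)(z^i,z^i)+f\big(t,P_N(y),\Pi(P_N(y))z\big)\Big).
\]
Then $\bar F$ satisfies \eqref{H} on the whole space, with $C$ in place of $K$.

Let $G(y)=|y-P_N(y)|^2$ on $B(N,\delta_0)$. Then $\bar\nabla G(y)=2(y-P_N(y))$, which is orthogonal to the $f$-term of $\bar F$. Moreover
\[
\tfrac12\bar\nabla^2G(y)(z^i,z^i)=|z^i-\bar\nabla P_N(y)z^i|^2-\langle y-P_N(y),\bar\nabla^2P_N(y)(z^i,z^i)\rangle .
\]
Hence, for $y\in B(N,\delta_0)$,
\begin{equation}\label{inv}
\frac12\sum_i\bar\nabla^2G(y)(z^i,z^i)-\langle\bar\nabla G(y),\bar F(t,y,z)\rangle=\sum_i|z^i-\bar\nabla P_N(y)z^i|^2 .
\end{equation}

\subsection{Further notation}

We fix $T\in(0,\infty)$ and let $(\F_t)$ be the augmented filtration of $B$. Stopping times take values in $[0,T]$, and martingales are taken continuous. We write $\E_\rho=\E[\,\cdot\mid\F_\rho]$ and $\Var_\rho(\xi)=\E_\rho|\xi-\E_\rho\xi|^2$, computed in $\R^L$. A nearest point of $N$ is always selected in a Borel way.

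On $\T^m=\R^m/\mathbb Z^m$, let $\HH_t=e^{t\Delta/2}$ and let $\|\cdot\|$ be the supremum norm. The class $C^{1,2}$ consists of functions with one continuous derivative in time and two in space. For a map $w(t,x)$ we define
\[
\G w(t,x)=\int_0^t\HH_{t-s}\big(|\nabla w(s,\cdot)|^2\big)(x)\,ds=\E\int_0^t|\nabla w(t-s,x+B_s)|^2ds .
\]

\section{Main theorems and applications}\label{s3}

\subsection{$N$-valued BSDE}

\begin{definition}\label{d}
Let $\tau\le\sigma$ be stopping times. A \emph{solution on $[\tau,\sigma]$} is a pair $(Y,Z)$, with $Y$ continuous and adapted and $Z$ predictable, such that $(Y_t,Z_t)\in T^mN$, $\E\int_\tau^\sigma|Z_t|^2dt<\infty$, and
\[
dY_t=\sum_iZ^i_t\,dB^i_t-F(t,Y_t,Z_t)\,dt\quad\text{on }[\tau,\sigma].
\]
\end{definition}

A solution on $[0,T]$ with $Y_T=\xi$ is a solution of \eqref{bsde} in the sense of \cite{CY}.

\begin{theorem}\label{t-main}
For every $\F_T$-measurable $\xi:\Omega\to N$, equation \eqref{bsde} has a solution such that, for all stopping times $\rho$,
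\begin{equation}\label{upper}
\E_\rho\int_\rho^T|Z_s|^2ds\le C\min\big\{1,\ \Var_\rho(\xi)+\kappa(T-\rho)\big\}.
\end{equation}
Conversely, every solution of \eqref{bsde} satisfies
\begin{equation}\label{lower}
\Var_\rho(\xi)+\kappa(T-\rho)\le C\,\E_\rho\int_\rho^T(\kappa+|Z_s|^2)\,ds .
\end{equation}
\end{theorem}

Thus the solution in \eqref{upper} minimises $\E_\rho\int_\rho^T(\kappa+|Z_s|^2)ds$ up to a constant factor, for all $\rho$ at once. The main tool is that both endpoints of a solution can be prescribed.

\begin{theorem}\label{t-bridge}
Let $\tau\le\sigma$ be stopping times. Let $\eta$ and $\xi$ be $N$-valued, measurable with respect to $\F_\tau$ and $\F_\sigma$ respectively, and equal on $\{\tau=\sigma\}$. Then there is a solution on $[\tau,\sigma]$ with $Y_\tau=\eta$ and $Y_\sigma=\xi$, such that
\[
\E_\rho\int_\rho^\sigma|Z_s|^2ds\le C\qquad\text{for all stopping times }\tau\le\rho\le\sigma .
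\]
\end{theorem}

In particular, for every $\xi$, each point of $N$ is the initial value of a BMO solution of \eqref{bsde}. Compactness matters in both theorems. In $\R^n$ with $f=0$ one must have $Y_0=\E\xi$, and with quadratic $f$ existence can fail \cite{FR}.

\subsection{$L^2(\T^m;N)$-valued BSDE}

In this subsection $f=f(p,u)$ is deterministic and independent of $t$, as in \cite{CY}. The associated parabolic system is
\begin{equation}\label{pde}
\partial_tv=\tfrac12\Delta v+F(v,\nabla v).
\end{equation}
For $f=0$ it is the harmonic map heat flow.

\begin{theorem}\label{t-markov}
Let $h:\T^m\to N$ be Borel, $p\in N$ and $\e\in(0,1)$. There is a solution $v\in C^{1,2}((0,T]\times\T^m;N)$ of \eqref{pde} such that $v(t,\cdot)\to h$ in $L^2$ as $t\downarrow0$, $\|v(T,\cdot)-p\|\le\e$, and
\begin{equation}\label{vbound}
t|\nabla v(t,x)|^2+\G v(t,x)\le C\qquad\text{on }(0,T]\times\T^m .
\end{equation}
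For \emph{every} $x\in\T^m$, the processes
\[
Y^x_t=v(T-t,x+B_t),\qquad Z^x_t=\nabla v(T-t,x+B_t)\qquad(t<T),
\]
with $Y^x_T=h(x+B_T)$, solve \eqref{bsde} for $\xi=h(x+B_T)$. They satisfy $\E_\rho\int_\rho^T|Z_s^x|^2ds\le C$ for all stopping times $\rho$.
\end{theorem}

In \cite{CY}, a solution of the $L^2(\T^m;N)$-valued BSDE is a family $(Y^x,Z^x)$ that solves \eqref{bsde} with $\xi=h(x+B_T)$ for almost every $x$. It is required that $t\mapsto Y_t^\cdot$ be a.s.\ continuous in $L^2(\T^m;\R^L)$ and that $\E\int_0^T\int_{\T^m}|Z^x_t|^2dx\,dt<\infty$.

\begin{corollary}\label{c-L2}
For every Borel $h:\T^m\to N$, the $L^2(\T^m;N)$-valued BSDE has infinitely many solutions, each with an empty exceptional set.
\end{corollary}

\begin{proof}
Put $v(0,\cdot)=h$. Then $v\in C([0,T];L^2)$. Since translations act continuously on $L^2$, the map $t\mapsto Y^\cdot_t$ is continuous. The bound on $Z$ follows from \eqref{vbound}. As $Y_0^x=v(T,x)$, varying $p$ and $\e$ gives infinitely many solutions.
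\end{proof}

\begin{remark}\label{r-sharp}
The following comments are not used in the proofs. Take $f=0$. There are smooth maps $h:\T^3\to S^3$ whose classical flow $u$ blows up in finite time \cite{CD}. A solution that is continuous up to $t=0$ must equal $u$, by the Gronwall argument in Lemma \ref{l-stab}. So convergence in $L^2$ cannot be improved to uniform convergence in Theorem \ref{t-markov}.

Moreover, let $(T,x_*)$ be a first singular point of $u$. By Struwe's $\e$-regularity theorem \cite{St}, each interval $(T-4^{1-j},T-4^{-j})$ with $j$ large contributes a fixed amount to $\G u(T,x_*)$. The pair built from $u$ therefore has $\E\int_0^T|Z^{x_*}_s|^2ds=\infty$. Hence a family of solutions indexed by \emph{all} $x$ must depart from the classical flow. The departure can be delayed: follow $u$ up to any time $t_0$ before the blow-up, and then apply Theorem \ref{t-markov} to $u(t_0,\cdot)$.
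\end{remark}

\subsection{Martingales with a prescribed terminal value}

Let $\nabla'$ be any smooth affine connection on $N$. The Riemannian metric is now only auxiliary. A continuous semimartingale $Y$ on $N$ is a $\nabla'$-martingale if $g(Y)-\frac12\int\operatorname{Hess}'g(dY,dY)$ is a local martingale for every $g\in C^2(N)$. Let $[Y]$ be its Riemannian quadratic variation.

\begin{corollary}\label{c-mart}
Let $\xi:\Omega\to N$ be $\F_T$-measurable.
\begin{itemize}
\item[(1)] There is a $\nabla'$-martingale $Y$ with $Y_T=\xi$ and $\E_\rho([Y]_T-[Y]_\rho)\le c\Var_\rho(\xi)$ for all stopping times $\rho$. The constant $c$ depends only on $N$, $m$ and $\nabla'$.
\item[(2)] For every $p\in N$ there is a $\nabla'$-martingale with $Y_0=p$, $Y_T=\xi$ and $\E_\rho([Y]_T-[Y]_\rho)\le c$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $\nabla'=\nabla-S$, where $\nabla$ is the Levi-Civita connection and $S$ is a smooth tensor. Then $\operatorname{Hess}'g(u,u)=\operatorname{Hess}g(u,u)+\langle\nabla g,S(u,u)\rangle$. The generator $f(p,u)=-\frac12\sum_iS(p)(u^i,u^i)$ satisfies Assumption \ref{a} with $\kappa=0$. By It\^o's formula, for a solution $(Y,Z)$ the drift of $g(Y)$ is
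\[
\frac12\sum_i\operatorname{Hess}g(Z^i,Z^i)-\langle\nabla g,f(Y,Z)\rangle=\frac12\sum_i\operatorname{Hess}'g(Z^i,Z^i).
\]
Also $d[Y]_t=|Z_t|^2dt$. Apply Theorems \ref{t-main} and \ref{t-bridge}.
\end{proof}

\section{The proofs of Theorems \ref{t-main} and \ref{t-bridge}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t-bridge}]
There is nothing to do on $\{\tau=\sigma\}$, so we work on the $\F_\tau$-measurable event $\{\tau<\sigma\}$.

{\bf Step (i)} We first construct a clock that runs to infinity at time $\sigma$. The process $R_t=\E_t\sigma-t$ is continuous on $[\tau,\sigma]$ and vanishes at $\sigma$. If $\rho$ is its first zero after $\tau$, then $\E_\rho(\sigma-\rho)=0$, so $\rho=\sigma$. Hence the times
\[
r_j=\inf\{t\ge\tau:R_t\le2^{-j}R_\tau\},\qquad j\ge0,
\]
increase strictly from $\tau$ to $\sigma$. Choose constants $\alpha_j>0$ such that the event $\{\alpha_j^2(r_{j+1}-r_j)<1\}$ has probability at most $2^{-j}$. Put $a_t=\alpha_j$ on $(r_j,r_{j+1}]$. This process is predictable and bounded on compact subintervals of $[\tau,\sigma)$. By the Borel--Cantelli lemma, $\int_\tau^\sigma a_t^2dt=\infty$ a.s. So the local martingale $\int a\,dB^1$, started at any stopping time in $[\tau,\sigma)$, leaves every bounded interval strictly before $\sigma$.

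{\bf Step (ii)} We now define the solution on $[\tau,\sigma)$. Let $\lambda\ge\max\{1,1/D\}$, to be fixed in Step (iii). The process
\[
H_t=\Var_t(\xi)^{1/2}+(1+\kappa)R_t
\]
is continuous on $[\tau,\sigma]$, and $H_\sigma=0$. Let $\tau_0=\inf\{t\ge\tau:H_t\le1\}<\sigma$. On $[\tau,\tau_0]$ take $Z=0$, and let $Y$ solve $\dot Y_t=-f(t,Y_t,0)$ with $Y_\tau=\eta$.

Suppose that the solution is defined up to a stopping time $\tau_k<\sigma$ with $H_{\tau_k}\le2^{-k}$. Let $q_k$ be a point of $N$ nearest to $\E_{\tau_k}\xi$. Since $\xi\in N$, we have $|q_k-\xi|\le2|\xi-\E_{\tau_k}\xi|$. Therefore
\begin{equation}\label{target}
\E_{\tau_k}d_N(q_k,\xi)\le C2^{-k},\qquad(1+\kappa)\E_{\tau_k}(\sigma-\tau_k)\le2^{-k}.
\end{equation}
Put $y_k=Y_{\tau_k}$, $\nu_k=\nu(y_k,q_k)$, $\ell_k=\ell(y_k,q_k)\le1$, and
\[
\tau_k'=\inf\Big\{t\ge\tau_k:\Big|\int_{\tau_k}^ta_s\,dB^1_s\Big|=\ell_k\Big\},\qquad
\tau_{k+1}=\inf\{t\ge\tau_k':H_t\le2^{-k-1}\}.
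\]
Both times are smaller than $\sigma$. Let $a^k=a1_{(\tau_k,\tau_k']}$, $\beta_t=\int_{\tau_k}^ta_s^k\,dB_s^1$ and $s_k=\beta_{\tau_{k+1}}$. As $\beta$ is a bounded martingale,
\begin{equation}\label{bet}
|s_k|=\ell_k,\qquad\E_{\tau_k}s_k=0,\qquad\E_{\tau_k}\int_{\tau_k}^{\tau_{k+1}}(a^k_t)^2dt=\ell_k^2 .
\end{equation}

Let $\Phi_s$ be the flow on $N$ of the vector field $X(p)=\Pi(p)\nu_k$. On $[\tau_k,\tau_{k+1}]$ we use the Doss--Sussmann substitution
\[
Y_t=\Phi_{\beta_t}(x_t),\qquad Z_t=(a^k_tX(Y_t),0,\dots,0),
\]
where $x_{\tau_k}=y_k$ and
\begin{equation}\label{ode}
\dot x_t=-\big(d\Phi_{\beta_t}(x_t)\big)^{-1}\Big(\tfrac12(a_t^k)^2\nabla_XX(Y_t)+f(t,Y_t,Z_t)\Big).
\end{equation}
For each $\omega$ this is an ordinary differential equation on $N$. Since $|\beta|\le1$, its vector field has size and Lipschitz constant at most $C(\kappa+(a_t^k)^2)$. So it has a unique solution, which is adapted. We have $\partial_s^2\Phi_s=(\nabla_XX+A(X,X))\circ\Phi_s$, and It\^o's formula shows that $(Y,Z)$ is a solution on $[\tau_k,\tau_{k+1}]$. This completes the induction. By \eqref{target}, $\tau_k\uparrow\sigma$ a.s.

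{\bf Step (iii)} Next we estimate the effect of one step. The curves $\Phi_s(y_k)$ and $\exp_{y_k}(s\nu_k)$ have the same initial point and velocity. They are therefore at distance at most $Cs^2$ for $|s|\le1$. Together with \eqref{ode} this gives
\[
d_N\big(y_{k+1},\exp_{y_k}(s_k\nu_k)\big)\le C\ell_k^2+C\int_{\tau_k}^{\tau_{k+1}}\big(\kappa+(a^k_t)^2\big)dt .
\]
By \eqref{target} and \eqref{bet}, the right side has $\F_{\tau_k}$-conditional expectation at most $C_1(\ell_k^2+2^{-k})$, where $C_1$ does not depend on $\lambda$. Fix $\lambda=\max\{1/D,9C_1+3\}$ and $c_0=\lambda e^{-\lambda D}$. Lemma \ref{l-geo} and \eqref{bet} yield
\[
\E_{\tau_k}\varphi(d_N(y_{k+1},q_k))\le\varphi(d_N(y_k,q_k))-c_0\ell_k^2+C2^{-k}.
\]
Since $\varphi$ is Lipschitz on $[0,\infty)$, \eqref{target} allows us to replace $q_k$ by $\xi$:
\[
\E_{\tau_k}\varphi(d_N(y_{k+1},\xi))\le\E_{\tau_k}\varphi(d_N(y_k,\xi))-c_0\ell_k^2+C2^{-k}.
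\]
Summing these inequalities and using $0\le\varphi\le1$, we obtain
\begin{equation}\label{sum}
\E_{\tau_k}\sum_{j\ge k}\ell_j^2\le C\qquad\text{for all }k\ge0 .
\end{equation}

{\bf Step (iv)} Let $\rho$ be a stopping time in $[\tau,\sigma]$. On $(\tau_k,\tau_{k+1}]$ we have $|Z|\le a^k$. So on $\{\tau_k\le\rho<\tau_{k+1}\}$,
\[
\E_\rho\int_\rho^\sigma|Z_t|^2dt\le\E_\rho(s_k^2-\beta_\rho^2)+\E_\rho\sum_{j>k}\ell_j^2\le1+C .
\]
On $\{\rho<\tau_0\}$ the same bound follows directly from \eqref{sum}. Consequently $\int Z\,dB$ and $\int F\,dt$ converge at $\sigma$, and $Y$ extends continuously to $[\tau,\sigma]$. Finally, $d_N(y_k,q_k)=\lambda D\ell_k\to0$ by \eqref{sum}, and $q_k\to\xi$ by \eqref{target}. Hence $Y_\sigma=\xi$.
\end{proof}

We next give the small data argument in the form that we need.

\begin{lemma}\label{l-small}
There is $\delta_1\in(0,1)$, depending only on $N$, $m$ and $K$, with the following property. Let $\sigma\le\tau$ be stopping times and let $\eta:\Omega\to N$ be $\F_\tau$-measurable. Suppose that
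\[
\vartheta_\rho:=\Var_\rho(\eta)+\kappa\E_\rho(\tau-\rho)\le\delta_1
\]
for all stopping times $\sigma\le\rho\le\tau$. Then there is a solution on $[\sigma,\tau]$ with $Y_\tau=\eta$ and $\E_\rho\int_\rho^\tau|Z_s|^2ds\le4\vartheta_\rho$ for all such $\rho$.
\end{lemma}

\begin{proof}
Write $M_t=\E_t\eta$ and $dM=\zeta\,dB$, so that $\vartheta_\rho=\E_\rho\int_\rho^\tau(\kappa+|\zeta_s|^2)ds$. For a predictable process $g$ let $[g]=\sup_\rho\|\E_\rho\int_\rho^\tau|g_s|ds\|_{L^\infty}$. Consider the Banach space of pairs $(y,z)$ on $[\sigma,\tau]$, with $y$ continuous and adapted and $z$ predictable, normed by $\|y\|_\infty+[\,|z|^2]^{1/2}$.

If $[g]<\infty$, the linear equation $y_t=\int_t^\tau g_s\,ds-\int_t^\tau z_s\,dB_s$ has a unique square integrable solution. By It\^o's formula for $|y|^2$,
\begin{equation}\label{lin}
\|y\|_\infty\le[g],\qquad\E_\rho\int_\rho^\tau|z_s|^2ds\le2[g]\,\E_\rho\int_\rho^\tau|g_s|\,ds .
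\end{equation}
So this solution has norm at most $3[g]$.

For $(y,z)$ in the ball of radius $\sqrt{\delta_1}$, put $g=\bar F(t,M+y,\zeta+z)$. By \eqref{H} and the conditional Cauchy--Schwarz inequality, $[g]\le C\delta_1$. For two points of the ball, $[g-g']$ is at most $C\sqrt{\delta_1}$ times their distance. For small $\delta_1$, solving the linear equation with this $g$ is therefore a contraction of the ball. Its fixed point gives $Y=M+y$ and $Z=\zeta+z$ with $dY=Z\,dB-\bar F(t,Y,Z)dt$ and $Y_\tau=\eta$. By \eqref{lin},
\[
\E_\rho\int_\rho^\tau|z_s|^2ds\le C\delta_1\Big(\vartheta_\rho+\E_\rho\int_\rho^\tau|z_s|^2ds\Big).
\]
For small $\delta_1$ the left side is thus at most $\vartheta_\rho$, which proves the bound on $Z$.

It remains to check that $(Y,Z)\in T^mN$. We have $\dist(M_t,N)^2\le\Var_t(\eta)\le\delta_1$, so $Y$ stays in $B(N,\delta_0)$ if $2\sqrt{\delta_1}<\delta_0$. It\^o's formula and \eqref{inv} give
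\[
\E G(Y_\rho)+\E\int_\rho^\tau\sum_i|Z_s^i-\bar\nabla P_N(Y_s)Z_s^i|^2ds=\E G(\eta)=0 .
\]
Hence $Y$ is $N$-valued and $Z^i=\Pi(Y)Z^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $M_t=\E_t\xi$, $\delta=\delta_1/4$ and
\[
\Theta_t=\Var_t(\xi)+\kappa(T-t)=\E_t|\xi|^2-|M_t|^2+\kappa(T-t).
\]
This is a continuous non-negative supermartingale with $\Theta_T=0$. Put $\tau_0=0$ and, for $j\ge1$,
\[
\sigma_j=\inf\{t\ge\tau_{j-1}:\Theta_t\le\delta\},\qquad\tau_j=\inf\{t\ge\sigma_j:\Theta_t\ge2\delta\}\wedge T .
\]
Then $\Theta>\delta$ on $[\tau_{j-1},\sigma_j)$ and $\Theta\le2\delta$ on $[\sigma_j,\tau_j]$. On $\{\tau_j<T\}$, $j\ge1$, we have $\Theta_{\tau_j}=2\delta$, and hence $\tau_j<\sigma_{j+1}$. By optional stopping,
\begin{equation}\label{return}
\PP(\tau_j<T\mid\F_\rho)\le\frac{\Theta_\rho}{2\delta}\qquad\text{on }\{\sigma_j\le\rho\le\tau_j\}.
\end{equation}
Taking $\rho=\sigma_j$ gives $\PP(\tau_j<T\mid\F_{\tau_{j-1}})\le\frac121_{\{\tau_{j-1}<T\}}$. In particular, almost surely $\tau_j=T$ for all large $j$.

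Let $\eta_j$ be a point of $N$ nearest to $M_{\tau_j}$. Then $\eta_j=\xi$ on $\{\tau_j=T\}$, and $|\eta_j-M_{\tau_j}|^2\le\Var_{\tau_j}(\xi)$. For $\sigma_j\le\rho\le\tau_j$,
\[
\Var_\rho(\eta_j)\le\E_\rho|\eta_j-M_\rho|^2\le2\E_\rho\Var_{\tau_j}(\xi)+2\E_\rho|M_{\tau_j}-M_\rho|^2=2\Var_\rho(\xi).
\]
So Lemma \ref{l-small} applies on $[\sigma_j,\tau_j]$, with $\vartheta_\rho\le2\Theta_\rho\le\delta_1$. It gives a solution $(Y^j,Z^j)$ that ends at $\eta_j$ and satisfies
\begin{equation}\label{calm}
\E_\rho\int_\rho^{\tau_j}|Z_s^j|^2ds\le8\Theta_\rho\le16\delta .
\end{equation}

On $[\tau_j,\sigma_{j+1}]$, $j\ge1$, use Theorem \ref{t-bridge} to join $\eta_j$ to $Y^{j+1}_{\sigma_{j+1}}$. This is allowed, because $\tau_j=\sigma_{j+1}$ only if $\tau_j=T$, and then both values equal $\xi$. If $\Theta_0>\delta$, join in the same way an arbitrary point of $N$ to $Y^1_{\sigma_1}$ on $[0,\sigma_1]$. Let $(Y,Z)$ be the concatenation. Almost surely it has finitely many non-trivial pieces, and $Y_T=\xi$.

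Theorem \ref{t-bridge} and \eqref{calm} give $\E_{\tau_j}\int_{\tau_j}^{\tau_{j+1}}|Z_s|^2ds\le C1_{\{\tau_j<T\}}$. Summing the geometric series, we get
\[
\E_{\tau_j}\int_{\tau_j}^T|Z_s|^2ds\le C_21_{\{\tau_j<T\}} .
\]
Now let $\rho$ be any stopping time. On $\{\sigma_j\le\rho\le\tau_j\}$, \eqref{return} and \eqref{calm} give
\[
\E_\rho\int_\rho^T|Z_s|^2ds\le\Big(8+\frac{C_2}{2\delta}\Big)\Theta_\rho,\qquad\text{while }\Theta_\rho\le2\delta .
\]
On $\{\tau_{j-1}\le\rho<\sigma_j\}$ the left side is at most $C+16\delta+C_2$, while $\Theta_\rho>\delta$. In both cases \eqref{upper} follows.

Finally, for any solution, It\^o's formula gives
\[
\Var_\rho(\xi)\le\E_\rho|\xi-Y_\rho|^2=\E_\rho\int_\rho^T\big(|Z_s|^2-2\langle Y_s-Y_\rho,F(s,Y_s,Z_s)\rangle\big)ds .
\]
Since $|Y_s-Y_\rho|\le D$ and $|F|\le C(\kappa+|Z|^2)$, this proves \eqref{lower}.
\end{proof}

\section{The proof of Theorem \ref{t-markov}}\label{s5}

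In this section $f$ is deterministic and independent of $t$. We use two standard facts about semilinear heat equations on a torus whose nonlinearity is locally Lipschitz in $(u,\nabla u)$; see \cite[Chapters 5 and 7]{Lu}.
\begin{itemize}
\item A solution of the Duhamel equation that is continuous in time with values in $C^1$ is of class $C^{1,2}$ after the initial time. It is $C^{1,2}$ up to the initial time if its initial value is smooth.
\item A smooth initial value gives such a solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, the $C^1$ norm of the solution is unbounded as $t\uparrow T_*$.
\end{itemize}
If $\partial_tu=\frac12\Delta u+\bar F(u,\nabla u)$, then $(\partial_t-\frac12\Delta)G(u)\le0$ by \eqref{inv}, as long as $u$ stays in $B(N,\delta_0)$. So a solution that starts in $N$ stays in $N$. We call $u$ a \emph{regular solution} if $u\in C^{1,2}([0,T]\times\T^m;N)$ solves \eqref{pde} and $u(0,\cdot)$ is smooth.

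The map $v$ will be a limit of regular solutions whose initial values tend to $h$. We begin with a stability estimate that tolerates large gradients for short times.

\begin{lemma}\label{l-stab}
For every $M\ge1$ there are $\gamma_*>0$ and $c$, depending only on $M,T,\kappa,N,m,K$, with the following property. Let $U\in C^{1,2}([0,T]\times\T^m;\R^L)$, $R=\partial_tU-\frac12\Delta U-\bar F(U,\nabla U)$ and $g\in C^\infty(\T^m;N)$. Suppose that
\[
\int_0^T\|\nabla U(t)\|^2dt+\sup_{t\le T}t\big(\|\nabla U(t)\|^2+\|R(t)\|\big)\le M,\qquad
\|g-U(0)\|+\int_0^T\|R(t)\|dt\le\gamma\le\gamma_* .
\]
Then there is a regular solution $\tilde u$ with $\tilde u(0)=g$, and $w=\tilde u-U$ satisfies
\[
|w|^2+t|\nabla w|^2+\G w\le c\sqrt\gamma\qquad\text{on }[0,T]\times\T^m .
\]
\end{lemma}

\begin{proof}
Let $\tilde u$ be the maximal solution, and consider times in $[0,T]\cap[0,T_*)$. With $a(t)=\kappa+\|\nabla U(t)\|^2$, \eqref{H} gives
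\begin{equation}\label{weq}
|\partial_tw-\tfrac12\Delta w|\le C\big(a|w|+\sqrt a\,|\nabla w|+|\nabla w|^2\big)+|R| .
\end{equation}
As long as $|w|\le\min\{1,1/(8C)\}$, Young's inequality implies
\[
(\partial_t-\tfrac12\Delta)|w|^2\le-\tfrac12|\nabla w|^2+C'a|w|^2+2|R| .
\]
By Duhamel's formula,
\[
|w(t,x)|^2+\tfrac12\G w(t,x)\le\gamma^2+2\gamma+C'\int_0^ta(s)\|w(s)\|^2ds .
\]
Gronwall's lemma yields $|w|^2+\G w\le c\gamma$. If $\gamma_*$ is small, the restriction on $|w|$ therefore never becomes active.

Now \eqref{weq} gives $|\partial_tw-\frac12\Delta w|\le c(t^{-1}+|\nabla w|^2)$. The function $\mu(t)=\sup_{s\le t}\sqrt s\|\nabla w(s)\|$ is continuous, and $\mu(0)=0$. Suppose that $\mu(t)\le1$. Apply Duhamel's formula on $[(1-\alpha)t,t]$ with $\alpha=\sqrt\gamma\le1/2$, and use $\|\nabla\HH_s\phi\|\le Cs^{-1/2}\|\phi\|$. This gives
\[
\sqrt t\,\|\nabla w(t)\|\le c\sqrt{\gamma/\alpha}+c\sqrt\alpha\le2c\gamma^{1/4}.
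\]
For small $\gamma_*$, continuity shows that $\mu\le2c\gamma^{1/4}<1$ throughout. Hence $T_*>T$, and the lemma follows.
\end{proof}

Next we construct one-dimensional oscillations that decay to a given point. The functions $F_n(y,z)=n^{-2}\bar F(y,nz)$ satisfy \eqref{H} with constants $C$ and $\kappa/n^2$. By the Arzel\`a--Ascoli theorem there is an infinite set $I\subset\mathbb N$ along which $F_n\to F_\infty$ locally uniformly. The limit satisfies \eqref{H} with $\kappa=0$, and $F_\infty(p,u)+\frac12\sum_iA(p)(u^i,u^i)\in T_pN$ for $(p,u)\in T^mN$. Below, a vector $z\in\R^L$ in the place of a gradient stands for $(z,0,\dots,0)\in\R^{mL}$. For $w\in C([0,\infty);C^1(\T^1;\R^L))$ put
\[
\|w\|_*=\sup_{s\ge0}e^s\|w(s,\cdot)\|_{C^1}.
\]

\begin{lemma}\label{l-cell}
There is $r_0\in(0,1]$, depending only on $N$, $m$ and $K$, with the following property. For $p\in N$ and $V\in T_pN$ with $|V|\le r_0$, there is a solution $W=W^{p,V}\in C^{1,2}([0,\infty)\times\T^1;N)$ of
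\[
\partial_sW=\tfrac12\partial_\theta^2W+F_\infty(W,\partial_\theta W)
\]
such that $W(0,\cdot)$ is smooth and
\begin{gather}
\|W-p\|_*\le C|V|,\qquad d_N\big(W(0,\theta),\exp_p(\cos(2\pi\theta)V)\big)\le C|V|^2,\label{cell1}\\
\|(W^{p,V}-p)-(W^{p',V'}-p')\|_*\le C(|p-p'|+|V-V'|).\label{cell2}
\end{gather}
\end{lemma}

\begin{proof}
We use the Lyapunov--Perron method in a graph chart. For $p\in N$ and small $w\in\R^L$, let $\chi(p,w)$ be the point of $N$ near $p$ with $\Pi(p)(\chi(p,w)-p)=\Pi(p)w$. The map $\chi$ is smooth, and $\chi(p,w)=p+\Pi(p)w+O(|w|^2)$.

For $\|w\|_*$ small put $W=\chi(p,w)$ and $g=\Pi(p)F_\infty(W,\partial_\theta W)$. Let $\bar g(s)$ be the mean of $g(s,\cdot)$, and define
\[
\mathscr Tw(s)=e^{-2\pi^2s}\cos(2\pi\theta)V+\int_0^s\HH_{s-r}\big(g(r)-\bar g(r)\big)dr-\int_s^\infty\bar g(r)\,dr .
\]
Since $F_\infty$ satisfies \eqref{H} with $\kappa=0$, we have $\|g(r)\|\le Ce^{-2r}\|w\|_*^2$. For two pairs $(p,w)$ and $(p',w')$,
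\[
\|g(r)-g'(r)\|\le Ce^{-2r}(\|w\|_*+\|w'\|_*)(\|w-w'\|_*+|p-p'|).
\]
For $\phi$ of mean zero on $\T^1$ we have $\|\HH_s\phi\|_{C^1}\le Cs^{-1/2}e^{-2s}\|\phi\|$. It follows that $\|\mathscr Tw\|_*\le C|V|+C\|w\|_*^2$. It also follows that, for small $r_0$, $\mathscr T$ is a contraction of a fixed small ball, uniformly in $(p,V)$, and is Lipschitz in $(p,V)$.

The fixed point $w$ takes values in $T_pN$, satisfies $\|w\|_*\le C|V|$, and is Lipschitz in $(p,V)$. Moreover
\[
w(0,\theta)=\cos(2\pi\theta)V-\int_0^\infty\bar g(r)\,dr,
\]
and the integral is a constant of size $O(|V|^2)$. So $W(0,\cdot)$ is smooth, and \eqref{cell1} and \eqref{cell2} follow from the properties of $\chi$.

The function $w$ is a classical solution of $\partial_sw=\frac12\partial_\theta^2w+g$. Since $w=\Pi(p)(W-p)$, the vector $E=\partial_sW-\frac12\partial^2_\theta W-F_\infty(W,\partial_\theta W)$ satisfies $\Pi(p)E=0$. The normal part of $\partial_\theta^2W$ is $A(W)(\partial_\theta W,\partial_\theta W)$, so $E\in T_WN$. As $\Pi(p)$ is injective on $T_WN$ for $W$ near $p$, we get $E=0$.
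\end{proof}

The next lemma inserts such an oscillation into the initial value of a regular solution, while hardly changing the solution at later times.

\begin{lemma}\label{l-step}
There is a constant $C_3$ with the following property. Let $u$ be a regular solution. Let $V:\T^m\to\R^L$ be continuous, with $V(x)\in T_{u(0,x)}N$ and $|V|\le r_0$. Let $\gamma>0$ and $t_0\in(0,T]$. Then for every sufficiently large $n\in I$ there is a regular solution $\tilde u$ such that, for all $x\in\T^m$ and $t\in[0,T]$:
\begin{itemize}
\item[\rm(a)] $d_N\big(\tilde u(0,x),\exp_{u(0,x)}(\cos(2\pi nx_1)V(x))\big)\le C_3|V(x)|^2+\gamma$;
\item[\rm(b)] $|\tilde u-u|+|\nabla\tilde u-\nabla u|\le\gamma$ if $t\ge t_0$;
\item[\rm(c)] $\sqrt t\,|\nabla\tilde u|\le\max\{C_3,\sqrt t\,|\nabla u|\}+\gamma$;
\item[\rm(d)] $\G\tilde u\le\G u+C_3\HH_t(|V|^2)+\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a small $\omega\in(0,1)$. Choose a finite smooth partition of unity $(\psi_j)$ on $\T^m$ and points $x^j$ such that $p_j=u(0,x^j)$ and $V_j=V(x^j)$ satisfy
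\[
|u(0,x)-p_j|+|V(x)-V_j|\le\omega\qquad\text{on the support of }\psi_j .
\]
With $W_j=W^{p_j,V_j}$, $s=n^2t$ and $\theta=nx_1$, put
\[
U(t,x)=u(t,x)+\sum_j\psi_j(x)\big(W_j(s,\theta)-p_j\big).
\]
In this proof, constants $c$ may depend on $u$, $T$ and $\kappa$, but not on $\omega$ or $n$. Constants $c_\omega$ may also depend on the partition. The symbol $o(1)$ refers to $n\to\infty$ in $I$ with $\omega$ fixed, uniformly in $(t,x)$.

By \eqref{cell1},
\begin{equation}\label{Ugrad}
|U-u|\le Ce^{-s},\qquad|\nabla U-\nabla u|\le C(|V(x)|+\omega)ne^{-s}+c_\omega e^{-s}.
\end{equation}
The equations for $u$ and $W_j$ show that the residual $R=\partial_tU-\frac12\Delta U-\bar F(U,\nabla U)$ equals
\[
R=\bar F(u,\nabla u)+\sum_j\psi_j\big(n^2F_\infty(W_j,\partial_\theta W_j)-\bar F(U,\nabla U)\big)+O(c_\omega ne^{-s}).
\]
For $t\ge1/n$ we have $s\ge n$, so \eqref{H} and \eqref{Ugrad} give $|R|\le c_\omega n^2e^{-n}$.

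Now let $t\le1/n$, and let $x$ lie in the support of $\psi_j$. By \eqref{cell2},
\[
|U-W_j|\le C\omega+c/n,\qquad|\nabla U-n\partial_\theta W_j|\le C\omega ne^{-s}+c_\omega .
\]
Since $|\partial_\theta W_j|\le Ce^{-s}$, \eqref{H} yields
\[
|\bar F(U,\nabla U)-n^2F_n(W_j,\partial_\theta W_j)|\le C\omega n^2e^{-2s}+c_\omega(1+ne^{-s}).
\]
The quantity $|(F_n-F_\infty)(W_j,\partial_\theta W_j)|$ is $o(1)$, and it is also at most $C(\kappa n^{-2}+e^{-2s})$. Hence it is at most $C\kappa n^{-2}+o(1)e^{-s}$. Altogether,
\[
|R|\le(C\omega+o(1))\,n^2e^{-n^2t}+c_\omega\qquad\text{for }t\le1/n .
\]
Combining the two ranges of $t$, we obtain
\begin{equation}\label{Rsmall}
\int_0^T\|R(t)\|dt+\sup_{t\le T}t\|R(t)\|\le C\omega+o(1).
\end{equation}

By \eqref{cell2}, $U(0,x)$ lies within $C\omega$ of the point $W^{u(0,x),V(x)}(0,nx_1)\in N$. So $g=P_N(U(0,\cdot))$ is smooth, and it lies within $C\omega$ of both $U(0,\cdot)$ and that point. By \eqref{cell1}, $g$ satisfies (a) if $\omega$ is small.

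By \eqref{Ugrad} and \eqref{Rsmall}, the hypotheses of Lemma \ref{l-stab} hold for small $\omega$ and large $n$, with a constant $M$ that depends on neither. We obtain a regular solution $\tilde u$ with $\tilde u(0)=g$ and
\begin{equation}\label{wsmall}
|\tilde u-U|^2+t|\nabla(\tilde u-U)|^2+\G(\tilde u-U)\le c\sqrt\omega .
\end{equation}

Since $\omega$ is arbitrary, (b) follows from \eqref{Ugrad} and \eqref{wsmall}. So does (c). Indeed, for $t\le1/n$ we have $\sqrt t\,|\nabla U|\le C+o(1)$, and for $t\ge1/n$ we have $|\nabla U-\nabla u|=o(1)$.

For (d), square the second bound in \eqref{Ugrad} to get
\[
|\nabla U|^2\le|\nabla u|^2+C(|V|^2+\omega)n^2e^{-2n^2t}+c_\omega ne^{-n^2t}.
\]
The probability measures $2n^2e^{-2n^2r}dr$ concentrate at $r=0$. Also
\[
\big\|\HH_{t-r}|V|^2-\HH_t|V|^2\big\|\le\big\||V|^2-\HH_r|V|^2\big\|\to0\qquad\text{as }r\downarrow0 .
\]
Hence $\G U\le\G u+C\HH_t|V|^2+C\omega+o(1)$. By Minkowski's inequality, $\sqrt{\G\tilde u}\le\sqrt{\G U}+\sqrt{\G(\tilde u-U)}$. Since $\G U\le M$, \eqref{wsmall} gives $\G\tilde u\le\G U+c\omega^{1/4}$. This proves (d).
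\end{proof}

\begin{proof}[Proof of Theorem \ref{t-markov}]
Use Lemma \ref{l-geo} with $\lambda=\max\{1/D,1/r_0,18C_3+6\}$. Put $c_0=\lambda e^{-\lambda D}$ and $\e_k=2^{-k-1}\e$.

{\bf Step (i)} We construct a sequence of regular solutions $u_k$. Let $u_0$ be the spatially constant solution determined by $\dot u_0=f(u_0,0)$ and $u_0(T)=p$. Given $u_k$, define on $\T^m$
\[
h_k=u_k(0,\cdot),\qquad\ell_k=\ell(h_k,h)\le r_0,\qquad\varphi_k=\varphi(d_N(h_k,h)).
\]
Choose $0<t_k<\min\{T,\e_k\}$, with $t_k<t_{k-1}$ if $k\ge1$, such that
\begin{equation}\label{tk}
\G u_k\le\e_k\quad\text{and}\quad|u_k-h_k|\le\e_k\qquad\text{on }[0,t_k]\times\T^m .
\end{equation}
We claim that there is a regular solution $u_{k+1}$ such that, for $t_k\le t\le T$,
\begin{align}
&|u_{k+1}-u_k|+|\nabla u_{k+1}-\nabla u_k|\le\e_k,\label{i1}\\
&\G u_{k+1}\le\G u_k+C_3\HH_t\ell_k^2+\e_k,\label{i2}\\
&\HH_t\varphi_{k+1}\le\HH_t\varphi_k-c_0\HH_t\ell_k^2+\e_k,\label{i3}
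\end{align}
and, for $0\le t\le T$,
\begin{equation}\label{i4}
\G u_{k+1}\le\G u_k+C_3+\e_k,\qquad\sqrt t\,|\nabla u_{k+1}|\le\max\{C_3,\sqrt t\,|\nabla u_k|\}+\e_k .
\end{equation}

To prove the claim, let $V^*=\ell_k\,\nu(h_k,h)$, a Borel vector field along $h_k$. Let $0<\gamma\le\e_k$. Mollifying $V^*$ and applying $\Pi(h_k)$, we find a continuous vector field $V$ along $h_k$ with $|V|\le r_0$ and $\|V-V^*\|_{L^1}\le\gamma$. Let $u_{k+1}$ be given by Lemma \ref{l-step} for $u_k$, $V$, $\gamma$, $t_k$ and a large $n\in I$. Then \eqref{i1} and \eqref{i4} hold.

For $t\ge t_k$, the operators $\HH_t:L^1\to L^\infty$ are uniformly bounded. Since $|V|^2\le\ell_k^2+2|V-V^*|$, \eqref{i2} holds if $\gamma$ is small.

By (a), $h_{k+1}$ lies within distance $C_3\ell_k^2+C|V-V^*|+\gamma$ of $\exp_{h_k}(\cos(2\pi nx_1)V^*)$. Apply Lemma \ref{l-geo} with $s=\ell_k\cos(2\pi nx_1)$. Since $2\cos^2\alpha=1+\cos2\alpha$ and $\lambda/6-3C_3\ge1$, we get
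\[
\varphi_{k+1}\le\varphi_k-c_0\ell_k^2+b_1\cos(2\pi nx_1)+b_2\cos(4\pi nx_1)+C(|V-V^*|+\gamma),
\]
where $b_1$ and $b_2$ are bounded Borel functions that do not depend on $n$. Apply $\HH_t$ to the two oscillating terms. The results tend to $0$ pointwise by the Riemann--Lebesgue lemma, and they are equicontinuous on $[t_k,T]\times\T^m$. So they tend to $0$ uniformly there. Choosing first $\gamma$ small and then $n$ large, we obtain \eqref{i3}.

{\bf Step (ii)} We derive bounds that are uniform in $k$. Put $\Lambda=C_3/c_0$ and
\[
J_k=\sup_{(0,T]\times\T^m}\big(\G u_k+\Lambda\HH_t\varphi_k\big),
\]
so that $J_0\le\Lambda$. For $t\ge t_k$, \eqref{i2} and \eqref{i3} give
\[
\G u_{k+1}+\Lambda\HH_t\varphi_{k+1}\le J_k+(1+\Lambda)\e_k .
\]
For $t\le t_k$, \eqref{tk} and \eqref{i4} bound the left side by $C_3+\Lambda+2\e_k$. Hence
\[
J_{k+1}\le\max\{J_k,C_3+\Lambda\}+(2+\Lambda)\e_k .
\]
Together with \eqref{i4} this yields, for all $k$,
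\begin{equation}\label{unif}
\G u_k\le C_3+2\Lambda+2,\qquad\sqrt t\,|\nabla u_k|\le C_3+1 .
\end{equation}
Next take $t=T$ in \eqref{i3}, integrate over $\T^m$ and sum over $k$. We find $c_0\sum_k\int_{\T^m}\ell_k^2\,dx\le2$. As $d_N(h_k,h)=\lambda D\ell_k$, it follows that $h_k\to h$ in $L^2$.

{\bf Step (iii)} By \eqref{i1}, $u_k$ and $\nabla u_k$ converge uniformly on $[t,T]\times\T^m$ for every $t>0$. The limit $v$ is $N$-valued and satisfies Duhamel's formula from every positive time. So it is a $C^{1,2}$ solution of \eqref{pde} on $(0,T]\times\T^m$. Also $\|v(T,\cdot)-p\|\le\sum_k\e_k=\e$. Fatou's lemma and \eqref{unif} give \eqref{vbound}.

By \eqref{tk} and \eqref{i1}, $\|v(t_k)-h_k\|\le3\e_k$. Hence $v(t_k)\to h$ in $L^2$. Moreover,
\[
\int_0^T\int_{\T^m}|\nabla v|^2dx\,dt=\int_{\T^m}\G v(T,x)\,dx<\infty,
\]
so $F(v,\nabla v)$ is integrable on $(0,T)\times\T^m$. Letting $k\to\infty$ in Duhamel's formula from time $t_k$, we get
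\[
\|v(t)-\HH_th\|_{L^1}\le\int_0^t\|F(v,\nabla v)(s)\|_{L^1}ds .
\]
Thus $v(t)\to h$ in $L^1$ as $t\downarrow0$. The maps are bounded, so the convergence also holds in $L^2$.

{\bf Step (iv)} Fix any $x\in\T^m$. By It\^o's formula, $(Y^x,Z^x)$ is a solution on $[0,t]$ for every $t<T$. The strong Markov property gives, on $\{\rho<T\}$,
\[
\E_\rho\int_\rho^T|Z_s^x|^2ds=\G v(T-\rho,x+B_\rho)\le C .
\]
Hence $\int Z^xdB$ and $\int F(Y^x,Z^x)\,ds$ converge at $T$, and $Y^x_t$ has an a.s.\ limit as $t\uparrow T$.

For $t\ge T/2$, the density of $x+B_t$ on $\T^m$ is bounded by a constant $c_T$. Since $B_T-B_t$ is independent of $B_t$,
\[
\E|Y_t^x-h(x+B_T)|\le c_T\Big(\|v(T-t)-h\|_{L^1}+\E\|h-h(\cdot+B_T-B_t)\|_{L^1}\Big).
\]
The right side tends to $0$ as $t\uparrow T$. So the limit of $Y_t^x$ is $h(x+B_T)$, and the proof is complete.
\end{proof}

\end{document}
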